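\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\arb}{\operatorname{arb}}
\newcommand{\cpack}{\chi^{\star}_{c}}

\title{Arboricity and list packing: a proof by swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cambie, Cames van Batenburg and Zhu that a union of $r$ forests has correspondence packing number, and hence list packing number, at most $2^r$. The proof is a single induction on the number of edges. It numbers the colours of each list modulo $2^r$, and its only operation is to swap two numbers at a leaf. A variant handles decompositions into degenerate graphs without using Hall's theorem.
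\end{abstract}

\section{Introduction}

This note revisits a recent theorem of Cambie, Cames van Batenburg and Zhu~\cite{CCZ26} on disjoint list colourings of sparse graphs. Throughout, graphs are finite and simple. Suppose that each vertex of a graph $G$ has a list of $k$ colours. A \emph{list packing} consists of $k$ proper colourings of $G$ that together use every colour of every list exactly once. The least $k$ for which one always exists is the \emph{list packing number} $\chi_\ell^\star(G)$, whose study was initiated by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK24}.

As in~\cite{CCZ26}, we work with the correspondence colourings of Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{$k$-fold cover} $(L,H)$ of $G$ is obtained by taking disjoint $k$-cliques $L(v)$, one for each $v\in V(G)$, and adding a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each $uv\in E(G)$. The matchings need not be perfect. The resulting graph is $H$; we call its vertices \emph{colours} and the sets $L(v)$ \emph{lists}. An \emph{independent transversal} is an independent set of $H$ with one colour from each list, and a \emph{packing} is a partition of $V(H)$ into $k$ independent transversals. The \emph{correspondence packing number} $\cpack(G)$ is the least $k\ge1$ for which all $k$-fold covers of $G$ have a packing. Ordinary lists give a cover by matching equal colours along each edge, so $\chi_\ell^\star(G)\le\cpack(G)$.

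The \emph{arboricity} $\arb(G)$ is the least $r$ such that $E(G)$ can be partitioned into $r$ forests. Our purpose is to simplify the proof of the following result.

\begin{theorem}[\cite{CCZ26}]\label{thm:main}
For every graph $G$, we have $\cpack(G)\le 2^{\arb(G)}$.
\end{theorem}

The only earlier proof known to us is the one in~\cite{CCZ26}. It is already short, and it consists of two nested recursions. The inner one runs through a rooted forest and cuts each list in two, checking that the colours forced into either side can be completed to exactly half of the list. The outer one passes to the two covers so obtained, packs each of them, and merges the packings.

We instead keep all lists whole and number their colours. The point is the choice of induction hypothesis: \emph{colours matched along the $i$th forest get numbers that differ modulo $2^i$}. With this hypothesis the edges of $G$ can be added one at a time, and each conflict is removed by one explicit swap. No roots, balancing of halves, splitting of covers or merging of packings are needed.

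The two proofs are related, since the residue classes modulo $2,4,8,\dots$ play the role of the successive halves in~\cite{CCZ26}. We owe this hierarchy to that paper; repeated halving also appears in Alon's work on strong colouring~\cite{Alon92}. Renaming colours along a forest is a standard device in correspondence colouring~\cite{DP18}, and removing a conflict by a transposition is familiar from the graph packing theorem of Sauer and Spencer~\cite{SS78}.

For completeness, we recall two consequences from~\cite{CCZ26}. The first allows larger lists.

\begin{corollary}\label{cor:larger}
If $k\ge 2^{\arb(G)}$, then every $k$-fold cover of $G$ has a packing.
\end{corollary}

The second is the principal application.

\begin{corollary}\label{cor:planar}
A planar graph $G$ has $\cpack(G)\le 8$. If it is also triangle-free, then $\cpack(G)\le4$.
\end{corollary}

The bound $8$ was first proved in~\cite{CCZ23,CSR24}. Those papers gave the bound $5$ in the triangle-free case, which~\cite{CCZ26} lowered to the optimal value $4$.

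Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:cor} derives the corollaries. Section~\ref{sec:general} extends the swap from forests to degenerate graphs. We close with some remarks in Section~\ref{sec:conc}.

\section{Proof of the main theorem}\label{sec:main}

A \emph{numbering} of a $k$-fold cover $(L,H)$ is a map $c\colon V(H)\to\mathbb Z_k$ that is bijective on every list. If matched colours always have different numbers, then the $k$ sets $c^{-1}(a)$ form a packing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E(G)$ be partitioned into forests $F_1,\dots,F_r$, some possibly empty. We show by induction on $|E(G)|$ that every $2^r$-fold cover of $G$ has a numbering $c$ such that, for all $i$,
\begin{equation}\label{eq:star}
c(x)\not\equiv c(y)\pmod{2^i}\qquad\text{whenever $xy\in M_e$ and $e\in F_i$.}\tag{$*$}
\end{equation}
If $G$ has no edges, any numbering will do. Otherwise, let $F_i$ be the last nonempty forest, and let $v$ be a leaf of $F_i$ with neighbour $u$. By induction applied to $G-uv$, some numbering $c$ satisfies~\eqref{eq:star} outside $M_{uv}$. As long as some $xy\in M_{uv}$, with $x\in L(v)$, violates~\eqref{eq:star},
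\[
\text{swap the numbers $c(x)$ and $c(y)+2^{i-1}$ in the list $L(v)$.}
\]
These two numbers agree modulo $2^{i-1}$, and all other edges at $v$ lie in $F_1,\dots,F_{i-1}$, so \eqref{eq:star} remains true outside $M_{uv}$. The swap repairs $xy$. A later swap for another edge $x'y'\in M_{uv}$ leaves $x$ alone, because $x'\ne x$ and $c(y')\ne c(y)$. So each edge of $M_{uv}$ needs at most one swap, and in the end \eqref{eq:star} holds everywhere.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

Both deductions are the usual ones; see~\cite{CCDK24,CCZ26}.

\begin{proof}[Proof of Corollary~\ref{cor:larger}]
Put $r=\arb(G)$ and use induction on $k$, the case $k=2^r$ being what was proved in Section~\ref{sec:main}. If $k>2^r$, apply that case to any $2^r$ colours from each list to find one independent transversal. Deleting it leaves a $(k-1)$-fold cover, which has a packing by induction.
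\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Nash-Williams~\cite{NW64} proved that $\arb(G)\le r$ whenever each subgraph of $G$ on $n\ge2$ vertices has at most $r(n-1)$ edges. By Euler's formula, this condition holds with $r=3$ for planar graphs and with $r=2$ for triangle-free planar graphs. Now use Theorem~\ref{thm:main}.
\end{proof}

\section{Generalized swap}\label{sec:general}

Nothing above depends on this section. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. In~\cite[Section~4]{CCZ26}, forests are replaced by $d$-degenerate graphs, and the lists are split by applying Hall's theorem to an auxiliary bipartite graph. Here too a swap suffices. The partner in the swap is now found by counting, in the manner of~\cite{SS78}.

\begin{theorem}\label{thm:general}
Let $E(G)$ be partitioned into graphs $F_1,\dots,F_r$, where $F_i$ is $d_i$-degenerate and $d_i\ge1$. Put $m_0=1$ and $m_i=2d_im_{i-1}$, and let $k$ be a positive multiple of $m_r$. Then every $k$-fold cover of $G$ has a numbering $c$ such that, for all $i$,
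\begin{equation}\label{eq:starstar}
c(x)\not\equiv c(y)\pmod{m_i}\qquad\text{whenever $xy\in M_e$ and $e\in F_i$.}\tag{$**$}
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $\sum_e|M_e|$. Delete the edges of $G$ whose matchings are empty. If no edge is left, any numbering will do. Otherwise, let $F_i$ be the last part that has an edge, and let $v$ have degree between $1$ and $d_i$ in $F_i$. For $z\in L(v)$, let $N(z)$ be the set of colours matched to $z$ along edges of $F_i$. Choose $x\in L(v)$ and $y\in N(x)$. By induction, some numbering $c$ satisfies~\eqref{eq:starstar} except possibly at $xy$, so we may assume that $c(x)\equiv c(y)\pmod{m_i}$.

Put $t=k/m_i$. Exactly $2d_it$ colours $z\in L(v)$ satisfy $c(z)\equiv c(x)\pmod{m_{i-1}}$. Reject such a $z$ if
\begin{enumerate}[(a)]
\item $c(z)\equiv c(w)\pmod{m_i}$ for some $w\in N(x)$, or
\item $c(x)\equiv c(w)\pmod{m_i}$ for some $w\in N(z)$.
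\end{enumerate}
Rule (a) rejects at most $d_it$ colours, since $|N(x)|\le d_i$. So does rule (b): the lists of the $F_i$-neighbours of $v$ contain at most $d_it$ colours $w$ with $c(w)\equiv c(x)\pmod{m_i}$, and each is matched to at most one colour of $L(v)$. Both rules reject $x$ itself, so some $z$ is not rejected.

Swap the numbers of $x$ and $z$. As $z$ was not rejected, \eqref{eq:starstar} now holds along $F_i$. As no residue modulo $m_{i-1}$ has changed, it still holds along $F_1,\dots,F_{i-1}$.
\end{proof}

This recovers the following inequality from~\cite{CCZ26}. Its case $d=1$ is the Key Lemma of that paper, and for edgeless $J$ it is the degeneracy bound of~\cite{CCDK24}.

\begin{corollary}
If $J$ is a spanning subgraph of $G$ and $G-E(J)$ is $d$-degenerate, where $d\ge1$, then $\cpack(G)\le 2d\cdot\cpack(J)$.
\end{corollary}

\begin{proof}
Put $t=\cpack(J)$ and take a $2dt$-fold cover of $G$. Number it by applying Theorem~\ref{thm:general}, with $r=1$, to the matchings along $G-E(J)$. Each of the $2d$ residue classes modulo $2d$ then induces a $t$-fold cover of $J$, and so can be partitioned into $t$ independent transversals.
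\end{proof}

\section{Concluding remarks}\label{sec:conc}

\begin{enumerate}[label=\normalfont(\arabic*)]
\item Unwinding the induction in Section~\ref{sec:main} gives an algorithm. Given the forests, it turns an arbitrary numbering into a packing in one pass over $E(G)$, with at most one swap for each matched pair of colours.
\item Our proof does not improve the bound. In particular, it leaves open the question from~\cite{CCZ26} of whether $8$ can be lowered to $7$ or $6$ for graphs of arboricity~$3$.
\end{enumerate}

\paragraph{Disclosure and background}
This note was written by an AI model. The authors of~\cite{CCZ26} report that their work grew out of an inductive argument for triangle-free planar graphs using binary sequences. That argument is not given in their paper, so we could not compare it with ours.

\end{document}
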